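\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[A cubic surface of type $\mathbf{A}_3+\mathbf{A}_1$]{Manin's conjecture for the split cubic surface of type $\mathbf{A}_3+\mathbf{A}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\mathbf{B}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{abstract}
We prove Manin's conjecture, with Peyre's constant, for the split cubic surface over $\Q$ of singularity type $\mathbf{A}_3+\mathbf{A}_1$. It follows from two estimates for the number of integral points on the universal torsor in a box. The main step is an estimate for sums of Kloosterman fractions, which applies even when a typical conic in the relevant fibrations contains no point of the box.
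\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the rational points on the cubic surface
$$ \mathcal{X}: \quad x_3\big(x_0x_1-(x_0-x_1)x_2\big)=x_0x_1(x_0-x_1). $$
It has an $\mathbf{A}_3$ singularity at $(0:0:1:0)$ and an $\mathbf{A}_1$ singularity at $(0:0:0:1)$. It contains seven lines, all rational, whose union is given by $x_0x_1x_2x_3=0$. Let $\cN(X)$ be the number of rational points off these lines whose coprime integer coordinates satisfy $\max|x_i|\le X$. Manin's conjecture~\cite{fmt} predicts that $\cN(X)$ is asymptotic to a constant multiple of $X\log^6X$, and Peyre~\cite{peyre} predicts the constant. We shall confirm both predictions.

\vspace{12pt}
Cubic surfaces tend to become harder to handle as the number of $(-2)$-curves on the minimal desingularisation decreases. With six such curves, the conjecture is known for surfaces of type $3\mathbf{A}_2$ (a case of the theorem of Batyrev and Tschinkel~\cite{bt} on toric varieties), $\mathbf{E}_6$ (La Bret\`eche, Browning and Derenthal~\cite{bbd}) and $\mathbf{A}_5+\mathbf{A}_1$ (Baier and Derenthal~\cite{baier}). With five, it is known for surfaces of type $\mathbf{D}_5$ (Browning and Derenthal~\cite{bd}) and $2\mathbf{A}_2+\mathbf{A}_1$ (Le Boudec~\cite{lb1}).

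Our surface has four. At this level Heath-Brown~\cite{hbcayley} found the order of magnitude of the counting function for Cayley's cubic, of type $4\mathbf{A}_1$, and Browning~\cite{browning} did the same for a surface of type $\mathbf{D}_4$. Le Boudec~\cite{lb2} proved the asymptotic formula in the latter case. He also drew attention to the difficulty of the other types with four $(-2)$-curves, whose universal torsors are not hypersurfaces. A recent preprint of Zhao~\cite{zhao} treats the asymptotic formula for Cayley's cubic. We know of no earlier asymptotic formula for type $\mathbf{A}_3+\mathbf{A}_1$.

\subsection{Statement of results}
As is usual since the work of Salberger~\cite{salberger}, we count on a universal torsor. It has coordinates $\mathbf{y}=(a,b,c,e,p,q,r,s,u,v,w)$, subject to
\begin{align}
au-bv&=qsce, \label{eq1}\\
pab-cw&=rse^2. \label{eq2}
\end{align}
Call the following fourteen pairs of variables \emph{adjacent}:
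$$ pq,\ qs,\ se,\ er,\ pa,\ pb,\ qc,\ ru,\ rv,\ au,\ bv,\ cw,\ uw,\ vw. $$
Let $\cT(\R)$ be the set of real solutions in which no two non-adjacent variables vanish. Let $\cT^*(\Z)$ be the set of solutions in non-zero integers in which any two non-adjacent variables are coprime. Writing $\ell$ for a prime, we define the Leray measure and the singular series by
$$ d\nu=\frac{da\,db\,de\,dp\,dq\,ds\,du\,dv\,dw}{|qs^2e^3|},\qquad \mathfrak{S}=\prod_\ell\sigma_\ell,\quad \sigma_\ell=\Big(1-\frac1\ell\Big)^7\Big(1+\frac7\ell+\frac1{\ell^2}\Big). $$

A \emph{box} is a tuple $\bB=(A,B,C,E,P,Q,R,S,U,V,W)$ of positive reals with
\begin{equation}\label{box}
AU=BV=QSCE,\qquad PAB=CW=RSE^2.
\end{equation}
Its \emph{height} is $H=RUVW$. Boxes form a group, which acts on $\cT(\R)$ coordinatewise. For a function $\omega$ on $\cT(\R)$ we put
$$ \Sigma(\omega,\bB):=\sum_{\mathbf{y}\in\cT^*(\Z)}\omega(\mathbf{y}/\bB). $$
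Our first result shows that this is $O(H)$, apart from a logarithmic loss on a thin family of boxes.

\begin{thm}\label{upper}
Let $\omega$ be bounded and compactly supported. If $UV<QSE^2$ then $\Sigma(\omega,\bB)\ll_\omega H$. Otherwise
$$ \Sigma(\omega,\bB)\ll_\omega H+H\Big(\frac{E}{\max(U,V)}\Big)^{1/4}\log^{15/4}(H+2). $$
\end{thm}

Say that a box is \emph{$\eta$-generic} if all its entries are at least $H^\eta$, and $QSE^2/UV$ does not lie in $(1,H^\eta)$.

\begin{thm}\label{asymp}
Let $\eta>0$, and let $\omega$ be continuous and compactly supported. As $H\to\infty$ we have, uniformly for $\eta$-generic boxes,
$$ \Sigma(\omega,\bB)=\Big(\mathfrak{S}\int\omega\,d\nu+o(1)\Big)H. $$
\end{thm}

Summing over boxes gives our main result.

\begin{cor}\label{manin}
As $X\to\infty$ we have
$$ \cN(X)\sim\frac{\mathfrak{S}\,\sigma_\infty}{5760}\,X\log^6X, $$
where, with $r=ab-a+b$,
$$ \sigma_\infty=\iint_{\R^2}\frac{da\,db}{\max\{|ra|,|rb|,|r|,|ab(a-b)|\}}. $$
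The constant is the one predicted by Peyre.
\end{cor}

We indicate where the difficulty lies. We shall use three conic fibrations of $\mathcal{X}$, for which the expected numbers of points of the box on a fibre are
\begin{equation}\label{phis}
\Phi_1=\frac{AE}{CV}=\frac{QSE^2}{UV},\qquad \Phi_2=\frac{RC}{PA^2}=\frac{UC}{VSE^2}=\frac{AU^2}{VQS^2E^3},\qquad \Phi_3=\frac{QV}{A}.
\end{equation}
When some $\Phi_i\ge1$ one can count lattice points fibre by fibre. But all three may be small. For example they all equal $H^{-1/14}$ when $P=Q=S=1$, $E=R=Z^6$, $U=V=Z^7$, $W=Z^8$, $A=B=Z^9$ and $C=Z^{10}$. For such boxes we discard $b$ and $u$, by treating them as the complementary divisors in the single congruence
\begin{equation}\label{key}
w\equiv-se^2\cdot r\overline{c}-pase\cdot q\overline{v}\pmod{pa^2}.
\end{equation}
Here the pairs $(r,c)$ and $(q,v)$ appear separately. Poisson summation in $w$ therefore produces a product of two exponential sums, and we can exploit cancellation in both at once.

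\section{Preliminary steps}
We write $\ee(z)=\exp(2\pi iz)$ and $\sigma_{-\delta}(n)=\sum_{d\mid n}d^{-\delta}$, and we evaluate arithmetic functions at absolute values. The number $\varepsilon>0$ is arbitrarily small and may change between occurrences. Implied constants may depend on $\varepsilon$, $\eta$ and $\omega$. The sum $\Sigma(\omega,\bB)$ is empty unless every entry of $\bB$ is $\gg1$, so we assume this, and we may take $H$ to be large. The substitution $(a,u,b,v,c,w)\mapsto(b,v,a,u,-c,-w)$ allows us to assume that $U\ge V$ in proving both theorems. From \eqref{box} we have
\begin{equation}\label{ids}
VW=APQSE,\qquad RUV=PQ^2SC^2,\qquad H=\Phi_3\cdot CW\cdot RSE.
\end{equation}

\begin{lem}\label{param}
The vector
$$ \mathbf{x}(\mathbf{y})=(raupqse,\ rbvpqse,\ ruvw,\ abcp^2q^2s) $$
is primitive for $\mathbf{y}\in\cT^*(\Z)$. Every rational point of $\mathcal{X}$ off the lines arises in this way from exactly $2^7$ elements of $\cT^*(\Z)$.
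\end{lem}

\begin{proof}
We extract common factors successively, as in Derenthal and Tschinkel~\cite{dt}. Let $(z_0,z_1,z_2)$ be a primitive vector proportional to $(x_0,x_1,x_2)$. Put $u=(z_0,z_2)$, $v=(z_1,z_2)$ and $g_1=(z_0,z_1)$, so that $z_0=aug_1$, $z_1=bvg_1$ and $z_2=uvw$. Next put $g_2=(g_1,au-bv)$, and write $g_1=pg_2$ and $au-bv=cg_2$. Put $g_3=(g_2,pab-cw)$, and write $g_2=qg_3$ and $pab-cw=g_3r'$. Finally put $e=(g_3,r')$, and write $g_3=se$ and $r'=re$.

This gives \eqref{eq1} and \eqref{eq2}, and the equation of $\mathcal{X}$ gives the last coordinate of $\mathbf{x}(\mathbf{y})$. Up to seven choices of sign, $\mathbf{y}$ is characterised by
$$ (au,bv)=(ag_1,vw)=(bg_1,uw)=(p,c)=(q,re)=(r,s)=1. $$
These conditions make the three monomials of \eqref{eq1} pairwise coprime, and likewise those of \eqref{eq2}. Hence they are equivalent to the coprimality of all non-adjacent pairs. Each adjacent pair is absent from some coordinate of $\mathbf{x}(\mathbf{y})$, so this vector is primitive.
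\end{proof}

Each of the six extractions is the blow-up of a point. Thus $\cT$ is a $\mathbb{G}_m^7$-torsor over a smooth $\Z$-model of the minimal desingularisation $\widetilde{\mathcal{X}}$, and the eleven variables cut out its negative curves. We need two consequences. First, the $\ell$-adic Leray measure of the set of solutions over $\Z_\ell$ satisfying the coprimality conditions is
$$ \ell^{-9}(\ell-1)^7(\ell^2+7\ell+1)=\sigma_\ell. $$
Second, the group of boxes acts freely and properly on $\cT(\R)$, with compact quotient.

\vspace{12pt}
We shall use the following known results.
\begin{itemize}
\item[(F1)] A symmetric convex region of area $\Delta$ contains $O(1+\Delta/\det\Lambda)$ primitive vectors of a planar lattice $\Lambda$. In particular, if $\mathbf{k}\in\Z^3$ is primitive then $\mathbf{k}\cdot\mathbf{z}=0$ has $O(1+Z_1Z_2Z_3/\max|k_i|Z_i)$ primitive solutions with $|z_i|\le Z_i$ (Heath-Brown~\cite[Lemma 3]{hb84}).

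\item[(F2)] Let an integral ternary quadratic form have determinant $\Delta\ne0$, and let $\Delta_0$ be the gcd of its $2\times2$ minors. Then it has $O(\tau(\Delta)(1+(Z_1Z_2Z_3\Delta_0^{3/2}/|\Delta|)^{1/3}))$ primitive zeros with $|z_i|\le Z_i$ (Browning and Heath-Brown~\cite[Theorem 6]{bhb}).

\item[(F3)] For any interval $I$, modulus $k$ and integer $y$, completion and Weil's bound~\cite[Corollary 11.12]{ik} give
$$ \sum_{v\in I,\ (v,k)=1}\ee(y\overline{v}/k)=\frac{|I|}{k}c_k(y)+O\big(\tau(k)\sigma_{-1/2}(k)\sqrt{k}\log2k\big), $$
where $c_k(y)$ is Ramanujan's sum.

\item[(F4)] For any interval $I$ of length at least $1$ we have $\sum_{\chi\ne\chi_0}|\sum_{n\in I}\chi(n)|^4\ll k^{1+\varepsilon}|I|^2$, the sum being over characters modulo $k$ (Cochrane and Shi~\cite{cs}).

\item[(F5)] If $f$ is multiplicative with $0\le f\le\tau^{O(1)}$, and $(y,k)=1$ and $Z\ge2k^{1+\varepsilon}$, then by Shiu's theorem~\cite{shiu}
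$$ \sum_{n\le Z,\ n\equiv y\ (\mathrm{mod}\ k)}f(n)\ll\frac{Z}{\phi(k)\log Z}\exp\Big(\sum_{\ell\le Z}\frac{f(\ell)}{\ell}\Big). $$
\end{itemize}

Equation \eqref{eq2} on its own yields to the circle method. Such equations are studied systematically by Blomer, Br\"udern, Derenthal and Gagliardi~\cite{bbdg}. We need a version whose upper bound has no logarithmic loss.

\begin{lem}\label{ternary}
(i) For any non-zero integers $k_i$ and any bounds $P,A,\dots,E$, not necessarily satisfying \eqref{box}, the equation $k_1pab-k_2cw=k_3rse^2$ has
$$ \ll(PABCWE)^{3/5}(RS)^{4/5} $$
solutions with $0<|p|\le P,\dots,0<|e|\le E$. Under \eqref{box} this bound equals $CW\cdot RSE$.

(ii) Suppose that \eqref{box} holds and the seven bounds tend to infinity. Weight the solutions of \eqref{eq2} in non-zero integers by a fixed periodic function, and by a fixed smooth function of $(p/P,\dots,e/E)$ with compact support in $pa\ne0$. Then their number, divided by $CW\cdot RSE$, tends to the absolutely convergent product of the weighted local densities.
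\end{lem}

\begin{proof}
Let $F(\alpha)$ be the exponential sum attached to one of the three monomials, with each variable in an interval and a fixed residue class. Let $N$ be the product of the bounds for its variables, and $Z$ the bound for the monomial. Put $d=2$ for $rse^2$, and $d=1$ otherwise. We claim that $\int_0^1|F|^{5d/2}\ll N^{5d/2}/Z$.

First, $\int|F|^{2d}\ll N^{2d}Z^{\varepsilon-1}$. For $d=1$ this is the divisor bound. For $d=2$, Cauchy--Schwarz gives $|F|^2\ll(RS)^2E+RS|F_1|$, where $F_1=\sum_{r,s}\sum_{e^2\ne e'^2}\ee(\alpha rs(e^2-e'^2))$. Multiply by $|F|^2$, integrate, and use $\int|F|^2\ll RSEZ^\varepsilon$ and $\int|F_1|^2\ll Z^{1+\varepsilon}$.

Next, $F\ll NZ^{-\delta}$ for an absolute $\delta>0$, unless $\alpha=j/k+\beta$ with $(j,k)=1$ and $k,Z|\beta|\le Z^{1/100}$. This is Weyl's method: difference in $e$ if $d=2$ and $E\ge Z^{1/1000}$, and otherwise sum the geometric series in the longest variable. So the minor arcs are negligible.

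On the major arcs we sum over the longest variable. Its length is $Z_1\ge Z^{1/4}$; let its coefficient in the monomial be $y$, with bound $Y_1$. The standard approximation by a complete sum and an integral shows that this sum is
$$ \ll Z_1\big((k,y)/k\big)^{1/d}\big(1+Z|\beta y|/Y_1\big)^{-1/d}+Z^{1/50}. $$
Averaging over the other variables gives $F\ll N(k(1+Z|\beta|))^{-1/d+\varepsilon}$, and the claim follows on integrating.

H\"older's inequality with exponents $5/2,5/2,5$ now gives (i). It also shows that in (ii), the $\alpha$ outside the arcs $k(1+Z|\beta|)\le L$ make a relative contribution $O(L^{-\delta'})+o(1)$, for some $\delta'>0$. For fixed $L$ the remaining arcs converge to the truncated singular series and integral, and we let $L\to\infty$.
\end{proof}

The last lemma of this section will bound the coincidences among our frequencies. It plays (F1) against (F2), as Le Boudec~\cite{lb3} does for a similar equation. Let $\tau_S(n)$ count the divisors of $n$ that are $O(S)$.

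\begin{lem}\label{collide}
Let $0<t\le H^{O(1)}$, $N=At$ and $J=NE^2/PA^2$. Let $1\ll P'\ll P$ and $1\ll A'\ll A$, and put $T=PA/P'A'$. Let $\mathcal{Q}$ be the set of solutions in non-zero integers of
$$ ne^2-n'e'^2=pka^2 $$
with $n,n'\ll N$, $e,e'\ll E$, $k\ll J$, $p\ll P'$, $a\ll A'$ and $(e,pa)=1$, and with either $|e|\gg E$ or $|pa^2|\gg PA^2$. Then
$$ \#\mathcal{Q}\ll PAE^2(1+t^2)T^{-1/2}\log^2H. $$
If moreover $S,t,\log H\ll L^2$, then
$$ \sum_{\mathcal{Q}}\tau_S(n)\tau_S(n')\ll PAE^2(1+t^2)\big(L^\varepsilon T^{-1/2}\log^2H+L^{-10}\big). $$
\end{lem}

\begin{proof}
Consider the solutions with $(n,n',k)=d$, and divide these three variables by $d$. Fixing $e,e',p,a$ and using (F1), we find that their number is
\begin{equation}\label{lat}
\ll T^{-1}PAE^2(1+t^2/d^2).
\end{equation}
Alternatively fix $n,n',p,k$, which can be done in $O(AE^2t^3/d^3)$ ways, and apply (F2) to $(e,e',a)$. We have $\tau(\Delta)\le\tau(n)\tau(n')\tau(p)\tau(k)$. We also have $\Delta_0\le(n,n')(n,pk)(n',pk)$, so on average $\Delta_0^{1/2}$ contributes only Euler factors $1+O(\ell^{-3/2})$. The number of solutions is therefore
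\begin{equation}\label{con}
\ll AE^2(t^3/d^3+t^2/d^2)\log^4H.
\end{equation}
The first claim follows on using \eqref{lat} for $d\le tT^{1/2}\log^2H$, and \eqref{con} for larger $d$.

For the second, note that for any fixed $j$ we have
$$ \tau_S(n)\tau_S(n')\ll L^{2\varepsilon}+S^2L^{-j\varepsilon}\big(\tau_S(n)^j+\tau_S(n')^j\big). $$
Here $\tau_S(n)\le\tau(d)\tau_S(n/d)$, and any fixed power of $\tau_S$ has mean value at most a power of $\log(S+2)$. By H\"older's inequality, inserting $\tau_S(n)^j$ in the proof of \eqref{con} costs at most $\tau(d)^j(\log(S+2))^{O_j(1)}(\log H)^{O(1)}$. We sum over $d$ and take $j$ large in terms of $\varepsilon$.
\end{proof}

\section{Theorem \ref{upper}: An upper bound for every box}
On the support of $\omega(\mathbf{y}/\bB)$, each variable is $\ll$ the corresponding entry of $\bB$. Call it \emph{small} if it is below $c_0$ times that entry in absolute value. By compactness we can choose $c_0>0$ so that two non-adjacent variables are never both small. In particular, if $p$ or $a$ is small then $c,v,s,e$ are not. No three variables are mutually adjacent, so some monomial of \eqref{eq1} has no small factor.

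The proof will also give the following supplement, for $\eta$-generic boxes and fixed $\delta\in(0,1)$.
\begin{itemize}
\item[($*$)] If $\Phi_1>1$, the points at which one of $c,p,q,r,s,u,v$ is below $\delta$ times its entry contribute $O(\delta^{1/2}H)+o(H)$. If $\Phi_1\le1$, the same holds for the points with $|p|<\delta P$ or $|a|<\delta A$.
\end{itemize}

\subsection{Boxes with some $\Phi_i>1$}\label{easy}
Suppose that $\Phi_1>1$, and fix $c,p,q,r,s,u,v$. There are $O(H/\Phi_1)$ choices. Equations \eqref{eq1} and \eqref{eq2} force $(a,e)$ to lie in one of the lattices
\begin{equation}\label{lattice}
au\equiv qsce\pmod v,\qquad a\equiv\xi e\pmod c,
\end{equation}
where $pu\xi^2\equiv vrs\pmod c$. Each has determinant $|cv|$. The number of $\xi$ is at most $4\sum_{d\mid c}\big(\frac{psruv}{d}\big)$, summed over odd squarefree $d$, and this expression is never negative.

Some monomial of \eqref{eq1} has no small factor, so the part of the plane \eqref{eq1} where $a\ll A$, $b\ll B$ and $e\ll E$ has measure $O(AE/V)$ for $da\,de/|v|$. If $c$ is small then $p,r,s,u,v$ are not. In that case the condition $pab-rse^2\ll|c|W$ confines us to $O(1)$ symmetric strips of relative width $O((|c|/C)^{1/2})$. By (F1), each lattice therefore contributes $O(\Phi_1(C/|c|)^{1/2})$.

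By \eqref{ids} we have $Z:=\max(R,U,V)\gg C^{2/3}$. Sum the number of lattices over the variable of length $Z$ and over $|c|\asymp C'$. The P\'olya--Vinogradov inequality bounds the result by $O(C'Z+C'^{3/2}\log2C')=O(C'Z)$. Hence $\Sigma(\omega,\bB)\ll H$. Shortening one range of summation gives ($*$).

Now suppose that $\Phi_1\le1<\Phi_2$, and fix $p,a,q,s,e,v,w$, in $O(H/\Phi_2)$ ways. Eliminating $b$ gives
\begin{equation}\label{hyper}
pa^2u=c(vw+paqse)+rvse^2.
\end{equation}
If neither $p$ nor $a$ is small, the primitive vector $(r,c)$ lies in a lattice of determinant $|pa^2|\gg PA^2$. Otherwise the primitive vector $(u,c)$ lies in a lattice of determinant $|vse^2|\gg VSE^2$. In both cases (F1) gives $O(\Phi_2)$ points, and so $O(H)$ in all.

If instead $\Phi_1\le1<\Phi_3$, then (F1) gives $O(\Phi_3)$ triples $(u,v,q)$ for each solution of \eqref{eq2}. Lemma \ref{ternary}(i) and \eqref{ids} again give $O(H)$. In these last two cases, ($*$) follows on shortening the range of $p$ or $a$.

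\subsection{Boxes with $\Phi_1,\Phi_2,\Phi_3\le1$}\label{hard}
Put
$$ M=PA^2,\quad K=\frac MW=\frac{CV}{U}=\frac{AV}{QSE},\quad t=\frac{V}{QE},\quad Y=\frac UE,\quad \Xi=A(V^2+Q^2E^2). $$
In the notation of Lemma \ref{collide} we then have $N=KS$ and $J=C/R$. Also $H=K^{-1}PA\cdot SE\cdot RC\cdot QV$. Our saving will come from the identity and inequality
\begin{equation}\label{saving}
\Big(\frac{PA\sqrt{MRC\,\Xi}}{KH}\Big)^2=\frac{\Xi}{\Phi_2(SEQV)^2}=\frac{VE}{QU^2}+\frac{QE^3}{U^2V}\ll\frac1Y,
\end{equation}
which use only $U\ge V$ and $\Phi_1\le1$. These two hypotheses also give $QSU/V\le Y^2$ and $t\ll Y$. Adding $\Phi_2\le1$ gives $A\ll V^2S$. Put $L=Y\log H$.

Fix the signs of the variables, and restrict to $|p|\asymp P'$ and $|a|\asymp A'$, with $T=PA/P'A'$. We treat separately the points at which $p$ or $a$ is small, putting $\kappa=1$ for these and $\kappa=0$ for the others. When $\kappa=1$ we keep the information that $c,v,s,e$ are not small.

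If $a$ is small then $q$ and $v$ are not, and we divide the pairs $(q,v)$ into $O(A/A')$ consecutive sectors $\theta\le q/v<\theta+QA'/VA$. Otherwise we place all pairs in one sector, and take $\theta=0$. For a reduced class $\lambda$ modulo $a$, let $n_\theta(\lambda)$ count the pairs in the sector with $(qv,a)=1$ and $q\overline v\equiv\lambda\pmod a$. For each $q$ the variable $v$ runs over an interval $I_q$, and we put
$$ n_\theta^0=\sum_{(q,a)=1}|I_q|/|a|\ll\Phi_3. $$

Write $m=pa^2$. By \eqref{hyper}, every point satisfies \eqref{key}, and also
$$ w+\kappa(rse^2/c+pase\theta)\ll|m|/K. $$
Choose a Schwartz function $\Psi\ge0$ that is positive on a sufficiently long interval about $0$, with $\widehat\Psi$ supported in $[-1,1]$. The number of points is then
\begin{equation}\label{major}
\ll\sum_\theta\sum_{p,a,s,e}\sum_{r,c}\sum_\lambda n_\theta(\lambda)\sum_{w\equiv-rse^2\overline c-pase\lambda\ (m)}\Psi\Big(\frac Km\Big(w+\kappa\frac{rse^2}{c}+\kappa pase\theta\Big)\Big),
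\end{equation}
where we retain only the conditions $(sce,pa)=(r,c)=1$. We split $n_\theta(\lambda)$ as $n_\theta^0+(n_\theta(\lambda)-n_\theta^0)$.

\vspace{12pt}
In the part coming from $n_\theta^0$, each $w$ occurs for at most one $\lambda$ and gives a solution of \eqref{eq2}. The sum of its weights over $\theta$ is $\ll(1+|b|/B+|w|/W)^{-10}$. So by Lemma \ref{ternary}(i), the terms with $bw\ne0$ contribute $O(T^{-3/5}H)$.

If $w=0$ then $pab=rse^2$, and if $b=0$ then $c\mid se^2$. Summed over all $P'$ and $A'$, these terms contribute
$$ \ll H\big((CW)^\varepsilon/W+(SE)^\varepsilon/B\big). $$
This is $O(H)$, and it is $o(H)$ for generic boxes. Indeed $\Phi_3\le1$ gives $W\gg SE$ and $B^2\gg U^2\gg SE$. Moreover $\Phi_2\Phi_3\le1$ gives $U^2\le S^2E^3$, whence $C\ll U^3\ll W^5$.

To the other part we apply Poisson summation in $w$. It becomes
\begin{equation}\label{dual}
\ll\frac1K\sum_\theta\sum_{p,a,s,e}\sum_{|h|\le K}|\cR(hse^2)|\,|\cV_\theta(hse)|,
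\end{equation}
where
$$ \cR(x)=\sum_{r,c}\ee\Big(-\frac{xr\overline c}{m}+\kappa\frac{xr}{mc}\Big),\qquad \cV_\theta(y)=\sum_\lambda\big(n_\theta(\lambda)-n_\theta^0\big)\ee\Big(-\frac{y\lambda}{a}\Big). $$
Since $\sum_\theta|\cV_\theta(0)|\ll QV$, the term $h=0$ contributes $O(H/T)$.

We record two bounds for $\cV_\theta$. By (F3),
\begin{equation}\label{vsup}
\cV_\theta(y)\ll Q\sqrt{A'}\,\tau(a)\sigma_{-1/2}(a)\log H.
\end{equation}
Two pairs in one sector have $qv'-q'v\ll\Phi_3A'\ll|a|$. So if they give the same $\lambda$, this determinant takes one of $O(1)$ values. Each value is taken $O(QV\log(Q+2))$ times, and therefore
\begin{equation}\label{vmean}
\sum_\theta\sum_{y\ (\mathrm{mod}\ a)}|\cV_\theta(y)|^2\ll A'\big(QV\log(Q+2)+A\Phi_3^2\big)\ll A'QVL^\varepsilon.
\end{equation}

For $\cR$ we argue as in the double large sieve of Bombieri and Iwaniec~\cite{bi}. Regard $\cR$ as a function of $x$ modulo $m$ and of a real variable $z=x/m\ll JM/|m|$. A \emph{cell} is a residue class for $x$ together with an interval $[jJ,(j+1)J)$ for $z$. The frequencies in $z$ are $O(1/J)$. The Sobolev--Gallagher inequality and orthogonality give
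$$ \sum_{\text{cells}}\sup|\cR|^2\ll M\,\#\Big\{r,c,r',c':\ m\mid rc'-r'c,\ \ \kappa\Big|\frac rc-\frac{r'}{c'}\Big|\ll\frac{|m|}{JM}\Big\}. $$
For either value of $\kappa$ we have $rc'-r'c\ll\Phi_2|m|\le|m|$ here, so the determinant takes $O(1)$ values. Given its value and the primitive vector $(r,c)$, there are $O(\min(R/|r|,C/|c|))$ choices of $(r',c')$. Thus the last display is $O(MRC)$.

Put $n=hs$ and apply Cauchy--Schwarz over the cells. The terms of \eqref{dual} with $h\ne0$ are
\begin{equation}\label{cs}
\ll\frac{\sqrt{MRC}}{K}\sum_\theta\sum_{p,a}\Big(\sum_{\substack{ne^2-n'e'^2=mk\\|k|\le J}}\tau_S(n)\tau_S(n')|\cV_\theta(ne)\cV_\theta(n'e')|\Big)^{1/2}.
\end{equation}

For $k\ne0$ we insert \eqref{vsup}, apply Cauchy--Schwarz over $(p,a)$, and use Lemma \ref{collide}. The mean square of $\tau(a)\sigma_{-1/2}(a)$ is $O(\log^3H)$. So the contribution to the sum over $\theta,p,a$ is
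\begin{align*}
&\ll\frac A{A'}\cdot Q\sqrt{A'}\log H\cdot(P'A'\log^3H)^{1/2}\cdot\big(PAE^2(1+t^2)\big)^{1/2}\big(L^\varepsilon T^{-1/4}\log H+L^{-5}\big)\\
&\ll PA\sqrt\Xi\,\big(L^\varepsilon T^{-1/4}+L^{-5}\big)\log^{7/2}H.
\end{align*}

For $k=0$ we use $2|\cV\cV'|\le|\cV|^2+|\cV'|^2$, and put $l=ne\ll AV/Q$. Then $e,e'\mid l$ and $n,n'\mid l^2$. Since $\tau_S(n)\ll S^\varepsilon\sigma_{-\varepsilon}(n)$, the inner sum is
$$ \ll L^\varepsilon\sum_{l}f(l)|\cV_\theta(l)|^2,\qquad f(l)=\tau(l)^2\sigma_{-\varepsilon}(l^2)^2. $$
Extend the range of $l$ to $0<|l|\ll Z:=AV/Q+A^{1+\varepsilon}$. After removing the factor $(l,a)$, (F5) shows that the sum of $f(l)$ over any class modulo $a$ is $\ll f(a)Z\phi(a)^{-1}\log^3H$. As $A\ll V^2S$ and $QS\ll Y^2$, we have $ZQV\ll L^\varepsilon\Xi$. Cauchy--Schwarz over $\theta$ and \eqref{vmean} now bound the contribution to the sum over $\theta,p,a$ by
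$$ L^\varepsilon\Big(\frac A{A'}\,\Xi\log^3H\Big)^{1/2}\sum_{p,a}\Big(\frac{|a|f(a)}{\phi(a)}\Big)^{1/2}\ll PA\sqrt\Xi\,L^\varepsilon T^{-1/2}\log^{5/2}H. $$

Finally we sum over dyadic $P'$ and $A'$. By \eqref{saving}, the terms \eqref{cs} total
$$ \ll HY^{-1/2}L^\varepsilon\log^{7/2}H\ll HY^{-1/4}\log^{15/4}H. $$
This proves Theorem \ref{upper}. For a generic box we have $Y\ge\sqrt{QS}\ge H^\eta$, so this total is $o(H)$. The terms $O(T^{-3/5}H)$ with $T\gg1/\delta$ sum to $O(\delta^{1/2}H)$, which gives ($*$).
\qed

\vspace{12pt}
By Lemma \ref{param} and the compactness of the quotient of $\cT(\R)$, the points of height at most $X$ are covered by $O(\log^7X)$ boxes of height $O(X)$. So we already know that
\begin{equation}\label{crude}
\cN(X)\ll X^{1+\varepsilon}.
\end{equation}

\section{Theorem \ref{asymp}: An asymptotic for generic boxes}
For generic boxes Theorem \ref{upper} gives the bound $O(H)$. We may therefore assume that $\omega$ is smooth and non-negative, and that it vanishes whenever one of the variables listed in ($*$) is close to zero.

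\subsection{The range $\Phi_1\le1$}
Here $|p|\asymp P$ and $|a|\asymp A$. We regard $\omega$ as a smooth compactly supported function of the nine variables other than $b$ and $u$. Our plan is to compare $\Sigma(\omega,\bB)$ with a sum in which \eqref{eq1} has been replaced by a density.

Consider the integer tuples of the ten variables other than $u$ that satisfy \eqref{eq2} and
\begin{equation}\label{weak}
(a,bqscevr)=(p,scevr)=(e,qv)=1.
\end{equation}
All ten are non-zero, since $|a|>1$. Call a prime \emph{bad} if it divides two non-adjacent variables among the ten. By \eqref{eq1}, a tuple extends to an element of $\cT^*(\Z)$ precisely when there is no bad prime, $u=(bv+qsce)/a$ is an integer, and $(u,p)=1$. In the absence of bad primes, any common factor of $u$ and $p$ is coprime to $qb$.

For squarefree $D$ and $f$, let $\Sigma_{D,f}$ be the $\omega$-weighted number of tuples for which every prime dividing $D$ is bad, and
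$$ f\mid p,\qquad(f,qb)=1,\qquad af\mid bv+qsce. $$
Define $\cM_{D,f}$ in the same way, with the last condition replaced by the factor $1/\phi(af)$. Then
$$ \Sigma(\omega,\bB)=\sum_{D,f}\mu(D)\mu(f)\Sigma_{D,f}, $$
and we let $\cM$ be the corresponding sum of the $\cM_{D,f}$.

\begin{lem}\label{compare}
For $D,f\le H$ we have $\Sigma_{D,f}-\cM_{D,f}\ll(Df)^{O(1)}H^{1-\eta/3}$.
\end{lem}

\begin{proof}
Let $G$ denote a quantity of the form $(Df)^{O(1)}H^\varepsilon$. By Fourier expansion we may treat $\omega$ as a product of smooth functions of one variable.

No prime dividing $a$ is bad. A prime dividing $p$ is bad just when it divides both $q$ and $b$. For $\ell\nmid pa$, badness depends only on the residues of the nine variables modulo $\ell$. So we write $D=D_1D_2$ with $D_1=(D,p)$, and we fix those residues modulo $D_2$. We may assume that $(D_2,pa)=(D_1,af)=1$.

Put $m=pa^2fD_1$. For a reduced class $\lambda$ modulo $af$, the conditions that $b=(cw+rse^2)/pa$ is an integer, that $D_1\mid b$, and that $b\equiv-sce\lambda\pmod{af}$, together say that
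$$ w\equiv-rse^2\overline c-paD_1\cdot\overline{D_1}se\lambda\pmod m. $$
Here $\overline{D_1}$ is the inverse modulo $af$. Let $n(\lambda)$ be the weighted number of admissible $(q,v)$ with $q\overline v\equiv\lambda$, and let $n^0$ be its mean over reduced classes. In $\Sigma_{D,f}-\cM_{D,f}$ the above class of $w$ has weight $n(\lambda)-n^0$.

Apply Poisson summation in $w$ modulo $mD_2$. The zero frequency cancels, and up to a negligible error we obtain
$$ \Sigma_{D,f}-\cM_{D,f}\ll\frac GK\sum_{p,a,s,e}\ \sum_{0<|h|\le GK}|\cR(hse^2)|\,|\cV_e(hse)|, $$
where now, suppressing the weights on $r$ and $c$,
$$ \cR(x)=\sum_{(rc,m)=1}\ee\Big(-\frac{\overline{D_2}xr\overline c}{m}\Big),\qquad\cV_e(y)=\sum_\lambda(n(\lambda)-n^0)\ee\Big(-\frac{\overline{D_1D_2}y\lambda}{af}\Big). $$

Expand $\cR$ in multiplicative characters of $r\overline c$. The principal character gives $O(RC(h,m)/\phi(m))$, and with the trivial bound $\cV_e\ll QV$ its total contribution is $O(GHK/M)=O(GH/W)$. The rest, $\cR^\flat$, satisfies
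$$ \sum_{x\ (\mathrm{mod}\ m)}|\cR^\flat(x)|^2=\frac{|m|}{\phi(m)}\sum_{\chi\ne\chi_0}\Big|\sum_r\chi(r)\Big|^2\Big|\sum_c\overline\chi(c)\Big|^2\ll GMRC $$
by (F4) and partial summation. Note that a progression of difference $D_2$ becomes an interval modulo $m$ on multiplying by $\overline{D_2}$.

In $\cV_e$ we remove the conditions $(q,e)=(v,pe)=1$ by M\"obius inversion. This gives $O(H^\varepsilon)$ sums $\cV^{d_1,d_2}$, with $d_1\mid q$ and $d_2\mid v$, which are independent of $e$. By (F3) and (F4),
$$ \cV^{d_1,d_2}(y)\ll GQ\sqrt A,\qquad\sum_{y\ (\mathrm{mod}\ af)}|\cV^{d_1,d_2}(y)|^2\ll\frac{GAQV}{d_1d_2}. $$

Cauchy--Schwarz over the classes of $hse^2$ modulo $m$ now leads to \eqref{cs}, with the ranges of $n$ and $k$ enlarged by a factor $G$. By the divisor bound, the terms with $k=0$ in the inner sum are $\ll G(AV/Q+A)QV\ll G\Xi$. By Lemma \ref{collide}, with $Gt$ in place of $t$, the terms with $k\ne0$ are $\ll GQ^2AE^2(1+t^2)=G\Xi$ on average over $(p,a)$. So \eqref{saving} gives the bound $GH(Y^{-1/2}+W^{-1})$, and $Y,W\ge H^\eta$.
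\end{proof}

\begin{lem}\label{tail}
For any fixed $\delta>0$ we have $\sum_{\ell>H^\delta}(\Sigma_{\ell,1}+\Sigma_{1,\ell})=o(H)$.
\end{lem}

\begin{proof}
We are counting, $O_\delta(1)$ times each, solutions of \eqref{eq1}, \eqref{eq2} and \eqref{weak} in which some $\ell>H^\delta$ divides two non-adjacent variables.

If $u=0$ then $v\mid sc$, say $v=v_1v_2$ with $v_1\mid s$ and $v_2\mid c$. By \eqref{hyper} we have $(c/v_2)(vw+paqse)=-v_1rse^2$. Hence $p,a,q,r,s,e$ determine the other variables in $O(H^\varepsilon)$ ways, giving $O(H^{1+\varepsilon}/U)$ solutions.

Suppose that $u\ne0$, and let $g$ be the gcd of the coordinates of $\mathbf{x}(\mathbf{y})$. We claim that $\ell\mid g$. If $\ell\nmid x_0$, the only non-adjacent pairs that $\ell$ could divide are $bc,bw,vc$, and these are excluded by \eqref{eq1} and \eqref{eq2}. The case $\ell\nmid x_1$ is symmetrical. If $\ell\nmid x_3$, then \eqref{eq2} excludes $ew$ and $rw$, while \eqref{eq1} and $(e,v)=1$ exclude $eu,ev,uv$. If $\ell\nmid x_2$, then $\ell$ divides at most one monomial of \eqref{eq1}, because $(a,b)=1$. It then divides at most one monomial of \eqref{eq2}, because $(c,pa)=1$, and the only remaining pair is $qe$, which \eqref{weak} excludes. This proves the claim.

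Next, no prime divides all of $x_0,x_1,x_2,x_3$ and $x_0-x_1=rcpq^2s^2e^2$ exactly once. Such a prime could not divide $pqse$. If it divided $r$ then it would not divide $abc$, nor therefore $x_3$. Otherwise it would divide $c$ but not $ab$, hence both $u$ and $v$, and its square would divide $x_2$.

Writing $\mathbf{x}(\mathbf{y})=g\mathbf{x}'$, we conclude that $g$ is a divisor of $x_0'x_1'x_2'x_3'(x_0'-x_1')$ times a squarefull number. Given $g$ and $\mathbf{x}'$ there are $O(H^\varepsilon)$ choices for $\mathbf{y}$. So by \eqref{crude}, the number of solutions with $g\asymp Z$ is $\ll H^\varepsilon(H/Z)Z^{1/2}$. We sum this over dyadic $Z\gg H^\delta$.
\end{proof}

In Lemma \ref{ternary}(i), making a variable divisible by $d$ saves a factor of at least $d^{3/5}$. Together with $|a|/\phi(a)=\sum_{d\mid a}\mu^2(d)/\phi(d)$, this shows that $\cM_{\ell,1}+\cM_{1,\ell}\ll H\ell^{-6/5}$.

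Now restrict $D$ and $f$ to have no prime factor above a fixed $z$. This changes $\cM$ by at most $\sum_{\ell>z}(\cM_{\ell,1}+\cM_{1,\ell})$, and it changes $\Sigma(\omega,\bB)$ by at most the analogous sum. We apply Lemma \ref{compare} to the restricted sums and to the primes $z<\ell\le H^\delta$, with $\delta$ small, and Lemma \ref{tail} to the larger primes. The result is $\Sigma(\omega,\bB)-\cM=O(z^{-1/5}H)+o(H)$. Since $z$ is arbitrary,
$$ \Sigma(\omega,\bB)=\cM+o(H). $$

It remains to evaluate $\cM$. Fix a solution of \eqref{eq2} whose non-adjacent variables are coprime. The pairs $(q,v)$ with $(q,abewr)=(v,pacseq)=1$ are counted in $\cM$ with the extra weight
$$ \frac1{\phi(a)}\prod_{\ell\mid p,\ \ell\nmid qb}\Big(1-\frac{\phi(a)}{\phi(a\ell)}\Big). $$
By M\"obius inversion their total is
$$ \frac1{|a|}\Big(\prod_\ell\vartheta_\ell\Big)\iint\omega\,dq\,dv+O\Big(\frac{H^\varepsilon(Q+V)}{A}\Big), $$
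where $\vartheta_\ell$ is the proportion of the points $(u,v,q)$ of the plane \eqref{eq1} over $\mathbb{F}_\ell$ that satisfy all the coprimality conditions. This identification is immediate for $\ell\nmid pa$. For $\ell\mid a$, both descriptions give $1-1/\ell$ if $\ell\nmid p$ and $(1-1/\ell)^2$ if $\ell\mid p$. For $\ell\mid p$ and $\ell\nmid a$, the product above removes exactly the proportion of pairs with $\ell\mid u$.

The error terms total $O(H^{1-\eta+\varepsilon})$. We have $0\le\vartheta_\ell\le1$, and $1-\vartheta_\ell$ is $O(\ell^{-2})$, $O(\ell^{-1})$ or $O(1)$ according as $\ell$ divides none, one or more of the variables in \eqref{eq2}. By Lemma \ref{ternary}(i), omitting the primes $\ell>z$ from the product costs $O(z^{-1/5}H)$. We can then apply Lemma \ref{ternary}(ii). The $\ell$-adic density of \eqref{eq2} weighted by $\vartheta_\ell$ is $\sigma_\ell$, so letting $z\to\infty$ gives $\cM=(\mathfrak{S}\int\omega\,d\nu+o(1))H$.

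\subsection{The range $\Phi_1\ge H^\eta$}
Now each of $c,p,q,r,s,u,v$ has the order of its entry of $\bB$. We fix these seven variables, subject to their coprimality conditions, and count on the lattices \eqref{lattice}. There are $O(H^{1+\varepsilon}/\Phi_1)$ lattices in all. On each, $a,b,e$ are integral linear forms and $w$ is an integral quadratic form.

At a prime dividing $cpqrsuv$, the remaining coprimality conditions exclude $O(1)$ subspaces of the lattice modulo $\ell$. At any other prime they exclude only the origin. So M\"obius inversion gives the weighted count as the expected main term plus $O(H^\varepsilon/\lambda_1)$, where $\lambda_1$ is the length of the shortest vector in the norm $\max(|a|/A,|e|/E)$. By (F1) the error is also $O(\Phi_1)$.

Put $Z=\Phi_1H^{-\eta/10}$. The errors total $o(H)$ provided that only $o(H/\Phi_1)$ lattices have a non-zero vector of length below $1/Z$. We check this in three cases.

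If such a vector had $a=0$, $b=0$ or $e=0$, then respectively $cv\mid e$, $cu\mid e$ or $cv\mid a$. Its length would be $\gg\min(A,B,E)/\Phi_1$, which is too large.

If it has $w=0$, then the discriminant $(pqsc)^2+4psruv$ is a square $y^2$, with $ps\mid y^2$ and $y^2\ll PSRUV$. Given $p,q,s,c$, this leaves $O(H^\varepsilon\sqrt{RUV})$ choices for $r,u,v$, which is acceptable.

Otherwise the vector gives a rational point off the lines, of height $O(H/Z^2)$. This point determines the fraction
$$ \frac{(x_0-x_1)^2}{x_0x_1-(x_0-x_1)x_2}=\frac{pq^2sc^2}{ruv}, $$
which is in lowest terms, and so it arises from $O(H^\varepsilon)$ lattices. By \eqref{crude} there are $O(H^{1+\varepsilon}/Z^2)=o(H/\Phi_1)$ such lattices.

\vspace{12pt}
We have shown that
\begin{equation}\label{conicsum}
\Sigma(\omega,\bB)=\sum_{c,p,q,r,s,u,v}\Big(\prod_\ell\varrho_\ell\Big)\iint\omega\,\frac{da\,de}{|cv|}+o(H),
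\end{equation}
where $\varrho_\ell$ is the measure, for $da\,de/|cv|_\ell$, of the $\ell$-adic points on the fibre that satisfy all the coprimality conditions. By Fubini's theorem, $\varrho_\ell$ has mean $\sigma_\ell$ over $\Z_\ell^7$. We have $\varrho_2\le4$, and if $2^j\,\|\,c$ then $\varrho_2$ depends only on residues modulo $2^{j+3}$.

For odd $\ell$, quadratic residues enter in only two ways. They determine the number of roots $\xi$ when $\ell\mid c$, and the number of lines on which $w\equiv0$ when $\ell\mid q$ and $\ell\nmid c$. Hence
$$ \varrho_\ell=\varrho_\ell'+\varrho_\ell''\Big(\frac{psruv}{\ell}\Big), $$
where $\varrho_\ell'\in[0,1]$ and $\varrho_\ell''$ depend only on which of the seven variables $\ell$ divides. Here $1-\varrho_\ell'$ is $O(\ell^{-2})$ if $\ell$ divides none of them, and $O(\ell^{-1})$ if it divides one. Also $\varrho_\ell''$ is $O(1)$ if $\ell\mid c$, is $O(1/\ell)$ if $\ell\mid q$ and $\ell\nmid c$, and is zero otherwise.

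Multiplying out gives a sum over odd squarefree $d\mid cq$. For $d>1$ we sum over the longest of $r,u,v$, say $n$, whose length is $\gg C^{2/3}$. As a function of $n$, the product of the $\varrho_\ell'$ has the form $\sum_{k\mid n}g(k)$ with $\sum_{k\ll H}|g(k)|\ll H^\varepsilon$. We split into classes modulo $2^{j+3}$ and apply the P\'olya--Vinogradov inequality. The sum over $n$ and all $d>1$ is then $\ll H^\varepsilon2^{j/2}\sqrt C\,\Phi_1$. These terms therefore contribute $O(H^{1+\varepsilon}C^{-1/6})=o(H)$ to \eqref{conicsum}.

In the term $d=1$, omitting the primes $\ell>z$ costs $O(H/z)$, and what is left is a Riemann sum. The Legendre symbol has mean zero, so $\varrho_\ell'$ has mean $\sigma_\ell$. Letting $z\to\infty$ completes the proof of Theorem \ref{asymp}.
\qed

\section{Corollary \ref{manin}: Summing over the boxes}
Let $\Gamma\cong\Z^7$ be the group of boxes whose entries are powers of $2$. The exponents of $P,Q,S,E,U,V,W$ are coordinates on it. Since $\Gamma$ acts properly on $\cT(\R)$ with compact quotient, there is a continuous compactly supported $\psi\ge0$ with $\sum_{\bB\in\Gamma}\psi(\mathbf{y}/\bB)=1$. Write $h(\mathbf{y})=\max|x_i(\mathbf{y})|$. This is bounded above and below on the support of $\psi$, and a box multiplies it by its height. By Lemma \ref{param},
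\begin{equation}\label{total}
2^7\cN(X)=\sum_{\bB\in\Gamma}\Sigma\big(\psi\mathbf{1}_{h\le X/H},\bB\big).
\end{equation}

The group $\Gamma$ is dual to $\mathrm{Pic}\,\widetilde{\mathcal{X}}$, and $\log_2H$ is the pairing with the anticanonical class. The boxes with all entries at least $1$ form the cone dual to the effective cone, because the latter is generated by the negative curves. So the number of them with $H=2^j$ is $(\alpha+o(1))j^6$, where $\alpha$ is Peyre's cone constant. For a split smooth cubic surface this constant is $1/120$ (Derenthal~\cite{derenthal}). For a split singular one it is divided by the order of the Weyl group of the singularities (Derenthal, Joyce and Teitler~\cite{djt}). Thus
$$ \alpha=\frac{1}{120\cdot24\cdot2}=\frac1{5760}. $$

Consider first the secondary term in Theorem \ref{upper}. With $U\ge V$ it occurs only when $QSU/V\le(U/E)^2$. Given $H=2^j$ and $U/E=2^i$, there are $O((|i|+1)^3j^2)$ such boxes with entries $\gg1$, and $i\ge-O(1)$. So these terms contribute $O(X\log^{23/4}X)$ to \eqref{total}.

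Of the boxes with $H=2^j$ and entries $\gg1$, only $O(\eta j^6+j^5)$ fail to be $\eta$-generic. By Theorem \ref{upper}, these boxes and the boxes with $H<\eta X$ contribute $O((\eta+o(1))X\log^6X)$.

To the remaining boxes we apply Theorem \ref{asymp}. The level sets of $h$ are $\nu$-null, so the theorem extends to the weights in \eqref{total}, uniformly in $X/H$. Letting $\eta\to0$, we obtain
$$ 2^7\cN(X)\sim\alpha\mathfrak{S}\Big(\frac{\log X}{\log2}\Big)^6\sum_{j\in\Z}2^j\int\psi\mathbf{1}_{h\le X/2^j}\,d\nu. $$

The last sum is the $\nu$-measure of $\{h\le X\}$ modulo the boxes in $\Gamma$ of height $1$. Up to a null set and $2^7$ choices of sign, each real point is uniquely a box times a point with $p=q=s=e=u=v=w=1$. At such a point $c=a-b$ and $r=ab-a+b$. In these coordinates $d\nu=H\,d^\times\bB\,da\,db$, where $d^\times\bB$ is logarithmic measure in $P,Q,S,E,U,V,W$. So the sum equals $2^7(\log2)^6X\sigma_\infty$, and
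$$ \cN(X)\sim\alpha\,\mathfrak{S}\,\sigma_\infty X\log^6X. $$

Finally, $\sigma_\infty$ is the real Tamagawa measure of $\widetilde{\mathcal{X}}$, written in the chart $(a,b)$. Also $\sigma_\ell=(1-1/\ell)^7\#\widetilde{\mathcal{X}}(\mathbb{F}_\ell)/\ell^2$ is the $\ell$-adic Tamagawa measure with its convergence factor. Since $\widetilde{\mathcal{X}}$ is split and rational, there is no cohomological factor and no failure of weak approximation. So $\alpha\mathfrak{S}\sigma_\infty$ is Peyre's constant.
\qed

\end{document}
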